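\documentclass[a4paper]{article}
\usepackage[a4paper,left=2.5cm,bottom=2cm,right=2.5cm,top=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rate}{\mathfrak{r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Minimax estimation of a low rank matrix from noisy entries with sparse outliers via oscillating truncation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study robust principal component analysis with noise. Each entry of $Y=L+S+\xi$ is observed with probability $p$, where $L$ is an incoherent $n\times n$ matrix of rank $r$ and $\xi$ is a Gaussian noise of level $\sigma$. The matrix $S$ has at most $\rho n$ nonzero entries per row and per column, with arbitrary positions, signs and sizes. Under explicit conditions on the size of the problem, we prove that the minimax rate for $L$ in operator norm is
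$$\sigma\Big(\sqrt{n/p}+\rho n\big/\sqrt{\log(e+\rho^2np)}\Big).$$
It is attained in polynomial time, whatever the condition number of $L$. In Frobenius norm the rate is $\sqrt r$ times larger, up to a factor at most $\sqrt{\log(er)}$ in a narrow range of $\rho$. In particular $L$ can be estimated consistently when a fixed proportion of its entries is corrupted, for which earlier results needed symmetric outliers. The estimator is a ratio of truncated moments with an oscillating truncation, a device taken from the work of Amorino and Gloter \cite{AG} on jump diffusions.
\end{abstract}

\section{Introduction}
Data tables that are close to a low rank matrix, apart from some grossly wrong cells, arise in video analysis, collaborative filtering and factor models. Their usual description, known as robust principal component analysis, is
\begin{equation}\label{eq:model}
Y=L+S+\xi\ \in\mathbb{R}^{n\times n},
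\end{equation}
where $L$ has low rank, $S$ is sparse and $\xi$ is a dense noise of level $\sigma$. Each entry is observed with probability $p\in(0,1]$, and $\rho$ denotes the proportion of outliers in a row or in a column. Our purpose is to find how accurately $L$ can be estimated when nothing is assumed about the values of the outliers.

Without noise the problem is well understood. Convex programs recover $L$ exactly \cite{CSPW,CLMW,HKZ}, and so do iterative methods \cite{NNSAJ,CGJ}. The signs of the outliers play no role there.

With noise the picture is incomplete. The stability bounds of \cite{Zhou,NNSAJ} treat $\xi$ as an arbitrary perturbation and do not average it out. Agarwal, Negahban and Wainwright \cite{ANW} and Klopp, Lounici and Tsybakov \cite{KLT} obtain rates that are optimal, or nearly so, for the pair $(L,S)$. These contain the cost of estimating $S$, at least $\sigma^2\rho n^2$ in squared Frobenius norm, and so do not identify the rate for $L$. Shen and Xia \cite{SX} study, for tensors, Huber's contamination, under which no estimator is consistent when $\rho$ is fixed (see \cite{CGR}).

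The closest result is due to Chen, Fan, Ma and Yan \cite{CFMY}. For well conditioned matrices of bounded rank they reach the rate $\sigma\sqrt{n/p}$ of the problem without outliers, provided the outliers have random positions and independent symmetric signs. They explain, on an example with positive outliers, why the last assumption cannot simply be dropped. Symmetry is also the basis of the consistency results of d'Orsi et al.\ \cite{dOrsi}. To our knowledge the minimax rate for outliers of arbitrary signs was not known, nor whether the average error per entry can tend to zero when $\rho$ and $\sigma$ are fixed. We answer both questions.

The method comes from the statistics of jump diffusions. Amorino and Gloter \cite{AG0,AG} weight the increments of the process by a smooth cutoff $\varphi$ and remove the resulting bias by two devices. First, the conditional mean is replaced by a ratio of truncated moments $\E[X\varphi]/\E[\varphi]$, which compensates exactly for the cutoff, whatever the threshold. Second, $\varphi$ oscillates and has vanishing moments, which removes the contribution of a smooth jump density to any order.

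We regard $S$ as the jumps and $\xi$ as the Brownian part. A function has vanishing moments when its Fourier transform vanishes at the origin. We take the extreme case where the spectrum is $\{\pm1/h\}$, replacing the pair $(y\varphi,\varphi)$ by $(h\sin(y/h),\cos(y/h))$. For a symmetric noise variable $\xi_0$ the ratio of truncated moments is then
\begin{equation}\label{eq:ratio}
\frac{\E[h\sin((t+\xi_0)/h)]}{\E[\cos(\xi_0/h)]}=h\sin(t/h).
\end{equation}
The noise has disappeared from the right hand side. A small residual $t$ is reproduced and an outlier contributes at most $h$, even if $h$ is much smaller than $\sigma$.

For one location parameter this choice amounts to using the empirical characteristic function, as in Jin and Cai \cite{JC,CJ}. Kotekal and Gao \cite{KG} found the sharp rate of that problem: for $N$ observations of which a proportion $\rho\in(N^{-1/2},1/4]$ is shifted, it is $\sigma\rho/\sqrt{\log(e\rho^2N)}$. The shape of our rate is theirs. Extensions to a common mean vector are in \cite{DIKP,DIKL,DGIKLP}.

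In \eqref{eq:model}, however, every mean is observed at most once. Moreover \eqref{eq:ratio} is periodic, so it is useful only if all the entries of $L$ are already known up to $h$, and its entrywise nonlinearity does not respect the rank. We deal with this through a matrix norm that controls both the spectrum and the entries and is submultiplicative for the entrywise product. In that norm a step of our procedure halves the error. Factorization norms were used in matrix completion in \cite{HSS}. Our analysis of spectral thresholding adapts the Neumann series of \cite{NNSAJ,JN} and the leave-one-out argument of \cite{AFWZ}. The lower bound uses moment matching, as in \cite{CL}.

Section \ref{S:model} contains the assumptions, and Section \ref{S:main} the estimator and the main results. Section \ref{S:practical} discusses the bandwidth and random outliers, and Section \ref{S:future} lists what remains open. The tools stated in Section \ref{S:prelim} are used in Section \ref{S:proofs} to prove the theorems, and are themselves proved in the Appendix.

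\section{Model, assumptions}\label{S:model}
Let $n\ge2$. We observe a random set $\Omega\subset\{1,\dots,n\}^2$, which contains each pair independently with probability $p$, and the entries of \eqref{eq:model} indexed by $\Omega$. The matrix $L$ is deterministic, and $S$, $\xi$, $\Omega$ are independent.

We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, $\|A\|_\infty$ for the largest modulus of an entry and $\|A\|_{2,\infty}$ for the largest Euclidean norm of a row. The largest sum of moduli along a row or a column is $\|A\|_\rs$; recall that $\|A\|\le\|A\|_\rs$. The entrywise product is $\circ$, and \emph{the functions $\sin$, $\cos$, $\exp$ act entrywise}. The matrix of ones is $\one$, and $\one_{\Omega}$ is the indicator matrix of $\Omega$. The letters $c$, $C$ denote positive absolute constants that may change from line to line.

\subsection{Assumptions}
We fix $r,\mu\ge1$, $\Lambda>0$ and a bandwidth $h>0$, and we put
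$$\nu:=\mu r,\qquad \eps:=\sqrt{\nu/n}.$$
\textbf{A1 (Low rank)}: \textit{$L$ has rank at most $r$ and $\|L\|\le\Lambda$. Its reduced singular value decomposition $L=UDV^\top$ satisfies $\|U\|_{2,\infty}\le\eps$ and $\|V\|_{2,\infty}\le\eps$.}

\medskip\noindent
This is the usual incoherence condition. No lower bound on the nonzero singular values is required.

\medskip\noindent
\textbf{A2 (Outliers)}: \textit{The entries of $S$ are independent, and the probabilities $\PP(S_{ij}\neq0)$ sum to at most $\rho n$ along each row and each column. A number $b\in[0,\rho n]$ is given such that $\|\E\sin(S/h)\|_\rs\le b$.}

\medskip\noindent
The choice $b=\rho n$ is always valid. Every deterministic matrix with at most $\rho n$ nonzero entries per row and per column satisfies A2.

\medskip\noindent
\textbf{A3 (Noise)}: \textit{The entries of $\xi$ are i.i.d.\ and symmetric. Their characteristic function satisfies $\phi(u)\ge\phi_*$ for $0\le u\le1/h$, where $\phi_*>0$ is given.}

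\medskip\noindent
The law of the noise is otherwise unknown, and it need not have moments. The last assumption involves
$$K:=\lceil\log_2(2+\Lambda/h)\rceil,\qquad \ell:=(K+1)(1+\nu p)\log n,$$
and a small absolute constant $c_0$, which is fixed in Section \ref{S:pilot}.

\medskip\noindent
\textbf{A4 (Size)}: \textit{$\nu\rho\le c_0^2$ and $np\,\phi_*^2\ge c_0^{-5}\nu^2\ell^{3/2}$.}

\medskip\noindent
The first inequality is the condition under which arbitrary outliers are handled in the noiseless case \cite{HKZ,NNSAJ}. The bound $\Lambda$ enters only through its logarithm.

\section{Construction of the estimator and main results}\label{S:main}
\subsection{Construction of the estimator}
We first explain why the truncation should change sign. Let $Z$ be standard Gaussian and $\psi(y)=y\varphi(y)$, with $\varphi$ even, bounded and nonnegative. For $t\ge0$, the function $\Gamma(t)=\E\psi(t+Z)$ satisfies
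$$\Gamma(t)=e^{-t^2/2}\,\E[\psi(Z)\sinh(tZ)]\ge te^{-t^2/2}\,\Gamma'(0).$$
So an outlier equal to one standard deviation has a normalized influence of at least $e^{-1/2}$, however narrow $\varphi$ is. In \eqref{eq:ratio} its influence is at most $h$.

Let $\Omega'\subset\Omega$ be a random set containing each pair with probability $\pi$. For a real matrix $T$ and $g\ge h$ we set
$$\Psi_{\Omega'}(T,g):=\frac1\pi\,\one_{\Omega'}\circ\exp\Big(\ii\,\frac{Y-T}{g}\Big),\qquad
\hat\phi_{\Omega'}(T,g):=\max\Big\{\frac{\phi_*}2,\ \frac1{n^2}\sum_{i,j}\re\Psi_{\Omega'}(T,g)_{ij}\Big\}.$$
The correction of $T$ by the empirical version of \eqref{eq:ratio} is
\begin{equation}\label{eq:m}
m_{\Omega',\Omega''}(T,g):=T+\frac{g\,\im\Psi_{\Omega'}(T,g)}{\hat\phi_{\Omega''}(T,g)}.
\end{equation}
We apply it repeatedly, with a decreasing bandwidth. Put
\begin{equation}\label{eq:schedule}
q:=\frac{c_0\,p\log n}{\ell},\qquad
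\lambda_*:=\frac h{c_0}\Big(b+\frac1{\phi_*}\sqrt{\frac{n\log n}{q}}\Big),\qquad
\lambda_k:=\max\{2^{-k}\Lambda,\lambda_*\},\qquad h_k:=\max\Big\{h,\frac{\eps^2\lambda_k}{c_0}\Big\}.
\end{equation}
Each observed pair is placed, independently of the others, in one of the disjoint sets $\Omega_0,\dots,\Omega_K$, with probability $q/p$ for each, or else in none of them. Thus $\pi=q$ for these sets and $\pi=p$ for $\Omega$. Let $\mathcal T_\tau$ be the map that sets to zero the singular values not exceeding $\tau$.

\begin{definition}
Let $T_0:=0$ and
$$T_{k+1}:=\mathcal T_{\lambda_k/18}\big(m_{\Omega_{k+1},\Omega_0}(T_k,h_k)\big),\qquad k=0,\dots,K-1.$$
The estimator $\hat L$ is the singular value decomposition of $m_{\Omega,\Omega}(T_K,h)$ truncated at rank $r$.
\end{definition}

\subsection{Main results}
\begin{theorem}[General bound]\label{th:general}
Suppose that A1--A4 hold. With probability at least $1-n^{-6}$ we have $\|T_K-L\|_\infty\le\eps^2\lambda_*\le h$ and
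\begin{equation}\label{eq:general}
\|\hat L-L\|\le Ch\Big(b+\frac{1+\nu\rho\sqrt\ell}{\phi_*}\sqrt{\frac np}\Big),\qquad
\|\hat L-L\|_F\le\sqrt{2r}\,\|\hat L-L\|.
\end{equation}
\end{theorem}

To state the rates for Gaussian noise we define, for $j\ge1$,
$$\rate_j:=\sigma\Big(\sqrt{\frac np}+\frac{\rho n}{\sqrt{\log(e+j\rho^2np)}}\Big).$$

\begin{theorem}[Upper bound]\label{th:upper}
Suppose that A1 and A2 hold with $b=\rho n$, and that the noise is i.i.d.\ and symmetric with $\phi(u)\ge e^{-\sigma^2u^2/2}$ for all $u$. Take
$$h=\frac{2\sigma}{\sqrt{\log(e+\rho^2np)}},\qquad\phi_*=(e+\rho^2np)^{-1/8}.$$
There is an absolute constant $C_1$ such that, if $\nu\rho\le c_0^2$ and $np\ge C_1\nu^2\ell^2$, then with probability at least $1-n^{-6}$
$$\|\hat L-L\|\le C\,\rate_1,\qquad\|\hat L-L\|_F\le C\sqrt r\,\rate_1.$$
\end{theorem}

The hypothesis on $\phi$ covers every centered Gaussian law of variance at most $\sigma^2$. By Jensen's inequality it also covers every Gaussian scale mixture of variance at most $\sigma^2$. If $\nu$ is bounded and $\Lambda/\sigma$ is polynomial in $n$, the condition on $np$ reads $np\gtrsim\log^4n$.

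\begin{theorem}[Lower bound]\label{th:lower}
Suppose that the entries of $\xi$ are i.i.d.\ $N(0,\sigma^2)$, and that $\mu\ge4$, $n\ge200$, $np\ge2r$, $\rho r\le1$ and $\Lambda\ge\sigma n$. Let $\mathcal C$ be the set of pairs $(L,S)$ where $L$ satisfies A1 and $S$ is deterministic, with at most $\rho n$ nonzero entries per row and per column. Then every estimator $\tilde L$ satisfies
$$\sup_{\mathcal C}\PP\big(\|\tilde L-L\|\ge c\,\rate_1\big)\ge\frac16,\qquad
\sup_{\mathcal C}\PP\big(\|\tilde L-L\|_F\ge c\sqrt r\,\rate_r\big)\ge\frac16.$$
\end{theorem}

Under the hypotheses of both theorems, $\rate_1$ is therefore the minimax rate in operator norm. In Frobenius norm the two bounds match when $r$ is bounded, when $\rho^2np\le1$, and when $\rho^2np\ge r^\gamma$ for a fixed $\gamma>0$. They never differ by more than a factor of order $\sqrt{\log(er)}$.

Two consequences concern the questions of the introduction. The rate $\sigma\sqrt{n/p}$, obtained in \cite{CFMY} for random signs, is attainable for arbitrary signs if and only if $\rho\lesssim(np)^{-1/2}$. On the other hand, for fixed $\rho>0$ the minimax error per entry $\|\hat L-L\|_F/n$ tends to zero, at the exact rate $\sigma/\sqrt{\log(np)}$.

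\section{Practical implementation of the method}\label{S:practical}
The estimator requires $K+1$ singular value decompositions and $O(Kn^2)$ further operations. It uses only an upper bound on the noise level, because the denominator of \eqref{eq:ratio} is estimated. The constants are not optimized, and we make no claim about numerical performance.

The bandwidth of Theorem \ref{th:upper} balances the bias $h\rho n$ against the stochastic term $h\,e^{\sigma^2/(2h^2)}\sqrt{n/p}$. When the outliers are random the bias can be much smaller, and $h=\sigma$ is enough.

\begin{proposition}\label{prop:random}
Suppose that A1--A4 hold with $h=\sigma$ and $\phi_*=e^{-1/2}$, and that $\nu\rho\sqrt\ell\le1$. With probability at least $1-n^{-6}$,
$$\|\hat L-L\|\le C\sigma\big(\sqrt{n/p}+b\big).$$
The following values of $b$ are admissible.
\begin{enumerate}
\item If every $S_{ij}$ is symmetric, $b=0$.
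\item Suppose that, given $S_{ij}\ne0$, the variable $S_{ij}$ has a density $f_{ij}$ in the Sobolev space $W^{M,1}(\mathbb R)$ with $\|f_{ij}^{(M)}\|_{L^1}\le A^{-M}$, for some $A\ge\sigma$. Then $b=\rho n(\sigma/A)^M$.
\end{enumerate}
\end{proposition}

The first point gives the rate of \cite{CFMY} with no condition on the singular values of $L$ and with positions that may be deterministic. The second point needs no symmetry: the oscillation removes a smooth outlier law to any order, as it removes a smooth jump density in \cite{AG}.

\section{Future perspectives}\label{S:future}
We do not know the exact Frobenius rate when $r\to\infty$ and $\rho^2np$ tends to infinity more slowly than every power of $r$.

For $p=1$, Theorem \ref{th:upper} requires $\mu r\lesssim n^{1/4}$ up to logarithms, which is more restrictive than what is needed without noise. The factor $1+\nu p$ in $\ell$, which comes from the sample splitting, is partly responsible.

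Finally, the bandwidth depends on an upper bound for $\rho$. It would be useful to choose it from the data.

\section{Preliminary results}\label{S:prelim}
\subsection{A norm adapted to entrywise operations}
For a real matrix $X$ of any size, put $[X]:=\max\{\|X\|,\|X\|_{2,\infty}/\eps\}$. This is a norm, and $[XH]\le[X]\,\|H\|$. For a real $n\times n$ matrix $D$, put
$$\|D\|_\star:=\inf\Big\{\sum_l[A_l][A_l']\ :\ D=\sum_lA_lA_l'^\top\Big\},$$
the infimum being over finite sums. This is a norm as well, and it is invariant under transposition.

\begin{lemma}\label{lem:norm}
Let $D,D'$ be real $n\times n$ matrices and $N$ a complex one.
\begin{enumerate}
\item $\|D\|\le\|D\|_\star$ and $\|D\|_\infty\le\eps^2\|D\|_\star$. Under A1, $\|L\|_\star\le\Lambda$.
\item $\|D\circ D'\|_\star\le\eps^2\|D\|_\star\|D'\|_\star$ and $\|D\circ N\|\le\eps^2\|D\|_\star\|N\|$.
\item $[DX]\le\min\{\|D\|_\star,\|D\|_\rs\}\,[X]$ for every $X$ with $n$ rows.
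\end{enumerate}
\end{lemma}

\subsection{Development of the truncated moments}
For $g\ge h$ let $\chi_g:=\E\exp(\ii S/g)$. Assumption A2 gives
\begin{equation}\label{eq:chi}
\|\chi_g-\one\|_\rs\le2\rho n,\qquad\|\im\chi_g\|_\rs\le\rho n,\qquad\|\im\chi_h\|_\rs\le b.
\end{equation}
The next lemma describes the bias of \eqref{eq:m}.

\begin{lemma}\label{lem:bias}
Let $G$ be a complex matrix, $s\in[0,2]$ and $\|\Delta\|_\star\le\lambda$. Suppose that $\theta:=\eps^2\lambda/g\le1$. Then $sg\im(G\circ e^{\ii\Delta/g})-\Delta=B_1+B_2$, with
$$\|B_1\|_\star+\|B_2\|_\rs\le\big(|s-1|+2\theta^2+2\eps^2\|G-\one\|_\rs\big)\lambda+2g\|\im G\|_\rs.$$
\end{lemma}

The following control of the fluctuations is uniform in $T$, so it applies when $T$ depends on the data.

\begin{lemma}\label{lem:uniform}
Suppose that A2 and A3 hold and let $g\ge h$. Let $\Omega'$ be independent of $(S,\xi)$ and contain each pair independently with probability $\pi\ge(\log n)/n$. There is an event of probability at least $1-n^{-10}$, determined by $\Omega'$ and the values of $S$ and $\xi$ on $\Omega'$, on which the following holds. For every $T$ and $\theta\le1$ such that $\Delta:=L-T$ satisfies $\eps^2\|\Delta\|_\star/g\le\theta$,
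$$\big\|\Psi_{\Omega'}(T,g)-\phi(1/g)\,\chi_g\circ e^{\ii\Delta/g}\big\|\le C\sqrt{\frac n\pi},\qquad
\Big|\frac{\hat\phi_{\Omega'}(T,g)}{\phi(1/g)}-1\Big|\le2\rho+\theta^2+\frac C{\phi_*\sqrt{n\pi}}.$$
\end{lemma}

\subsection{Spectral thresholding}
\begin{lemma}\label{lem:spectral}
Suppose that A1 holds. Let $B=B_1+B_2$ be deterministic, with $\|B_1\|_\star+\|B_2\|_\rs\le\beta$. Let $N$ have independent centered real entries, bounded by $J$ and of variance at most $v$. Put $\eta:=C_2(\sqrt{nv\log n}+J\log n)$, where $C_2$ is a suitable absolute constant. If $\tau>0$ and $\tau\ge4\beta+10\eta$, then with probability at least $1-n^{-10}$
$$\|\mathcal T_\tau(L+B+N)-L\|_\star\le9\tau.$$
\end{lemma}

\subsection{Two laws that are close after convolution}
Let $\gamma$ be the standard Gaussian density.

\begin{lemma}\label{lem:two}
Let $M\ge1$ be an integer and $0<\delta\le1/(4\sqrt M)$. There are probability measures $P_0,P_1$ on $\mathbb R$ such that $P_0(\{0\})\ge1-2\delta\sqrt M$, $P_1(\{\delta\})\ge1-2\delta\sqrt M$ and
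$$\int\frac{(P_1*\gamma-P_0*\gamma)^2}{P_0*\gamma}\le110\,\delta^2Me^{-M/3}.$$
\end{lemma}

\section{Proof of main results}\label{S:proofs}
We use the notation
$$\vartheta:=\frac\nu{\phi_*}\sqrt{\frac{\log n}{nq}},\qquad\bar q:=(K+1)q=\frac{c_0p}{1+\nu p}.$$
Since $\ell\ge1$ and $\vartheta^2=\nu^2\ell/(c_0np\phi_*^2)$, Assumption A4 gives
\begin{equation}\label{eq:small}
\vartheta^2\le c_0^4\ell^{-1/2}\le c_0^4,\qquad nq\ge c_0^{-4}\log n,\qquad\bar q\le c_0\min\{p,1/\nu\}.
\end{equation}
In particular $K+1\le1/q\le n$. Moreover
\begin{equation}\label{eq:lambdastar}
\lambda_*=\frac h{c_0}\Big(b+\frac\vartheta{\eps^2}\Big)\ge h\ge2^{-K}\Lambda,\qquad\text{so that }\lambda_K=\lambda_*.
\end{equation}

\subsection{Convergence of the iterates}\label{S:pilot}
\begin{proposition}\label{prop:pilot}
If $c_0$ is small enough and A1--A4 hold, then $\|T_K-L\|_\star\le\lambda_*$ with probability at least $1-4n^{-9}$.
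\end{proposition}

\begin{proof}
In this proof the constants $C$ do not depend on $c_0$. Let $\mathcal U_k:=\Omega_0\cup\dots\cup\Omega_k$. Let $\mathcal F_k$ be generated by $\Omega_0,\dots,\Omega_k$ and by the values of $S$ and $\xi$ on $\mathcal U_k$. The matrix $T_k$ is $\mathcal F_k$-measurable.

Let $\mathcal E$ be the intersection of the events of Lemma \ref{lem:uniform} for $\Omega'=\Omega_0$ and $g=h_0,\dots,h_{K-1}$. It belongs to $\mathcal F_0$ and $\PP(\mathcal E^c)\le n^{-9}$. Let $\mathcal E_k\in\mathcal F_k$ be the event that $\mathcal U_k$ has at most $2\bar qn$ elements in each row and each column. These events decrease with $k$. Chernoff's inequality and \eqref{eq:small} give $\PP(\mathcal E_K^c)\le2ne^{-\bar qn/3}\le2n^{-9}$.

By Lemma \ref{lem:norm}, $\|T_0-L\|_\star\le\lambda_0$. We are going to show that, on $\mathcal E\cap\mathcal E_k\cap\{\|T_k-L\|_\star\le\lambda_k\}$,
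\begin{equation}\label{eq:step}
\PP\big(\|T_{k+1}-L\|_\star>\lambda_k/2\ \big|\ \mathcal F_k\big)\le n^{-10}.
\end{equation}
As $\lambda_k/2\le\lambda_{k+1}$, the proposition follows by a union bound and \eqref{eq:lambdastar}.

Write $g=h_k$, $\Delta=L-T_k$ and $\hat\phi=\hat\phi_{\Omega_0}(T_k,g)$, which is $\mathcal F_k$-measurable. We have $\theta:=\eps^2\lambda_k/g\le c_0$. Given $\mathcal F_k$, the pairs outside $\mathcal U_k$ belong to $\Omega_{k+1}$ independently, with probability $\pi_k=q/(1-(k+1)q)$. On these pairs $S$ and $\xi$ keep their original law and are independent of $\Omega_{k+1}$. Since $Y-T_k=\Delta+S+\xi$, we obtain
$$m_{\Omega_{k+1},\Omega_0}(T_k,g)=L+B+N,\qquad B=sg\im\big(G\circ e^{\ii\Delta/g}\big)-\Delta,$$
where
$$G=\one_{\mathcal U_k^c}\circ\chi_g,\qquad s=\frac{\pi_k}q\,\frac{\phi(1/g)}{\hat\phi}.$$
Given $\mathcal F_k$, the entries of $N$ are independent and centered. As $\hat\phi\ge\phi_*/2$ and $\pi_k\le2q$, they are bounded by $4g/(q\phi_*)$ and have variance at most $8g^2/(q\phi_*^2)$. Because $nq\ge\log n$, the quantity $\eta$ of Lemma \ref{lem:spectral} satisfies
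$$\eta\le\frac{Cg}{\phi_*}\sqrt{\frac{n\log n}q}=\frac{Cg\vartheta}{\eps^2}.$$

We now bound each term in Lemma \ref{lem:bias}. By Lemma \ref{lem:uniform}, A4 and \eqref{eq:small},
$$|s-1|\le C(\bar q+\rho+\theta^2+\vartheta)\le Cc_0,$$
so $s\le2$ for $c_0$ small. By \eqref{eq:chi}, on $\mathcal E_k$,
$$\eps^2\|G-\one\|_\rs\le2\nu\rho+2\nu\bar q\le4c_0.$$
For the remaining terms there are two cases.
\begin{itemize}
\item If $g=h$, then \eqref{eq:chi} and \eqref{eq:lambdastar} give $g\|\im G\|_\rs+g\vartheta/\eps^2\le c_0\lambda_*\le c_0\lambda_k$.
\item If $g=\eps^2\lambda_k/c_0$, then $g\|\im G\|_\rs+g\vartheta/\eps^2\le(\nu\rho+\vartheta)\lambda_k/c_0\le2c_0\lambda_k$.
\end{itemize}
Hence $B=B_1+B_2$, where $\beta:=\|B_1\|_\star+\|B_2\|_\rs$ satisfies $4\beta+10\eta\le Cc_0\lambda_k$. We choose $c_0$ so that $Cc_0\le1/18$. Lemma \ref{lem:spectral}, applied conditionally on $\mathcal F_k$ with $\tau=\lambda_k/18$, gives \eqref{eq:step}.
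\end{proof}

\subsection{Proof of Theorem \ref{th:general}}
\begin{proof}
We work on the intersection of the event of Proposition \ref{prop:pilot} with that of Lemma \ref{lem:uniform} for $\Omega'=\Omega$ and $g=h$. Its probability is at least $1-5n^{-9}\ge1-n^{-6}$. Put $\Delta=L-T_K$ and
$$\theta:=\frac{\eps^2\lambda_*}h=\frac{\nu b/n+\vartheta}{c_0}\le2c_0.$$
The bound on $\|T_K-L\|_\infty$ follows from Lemma \ref{lem:norm}.

Let $s=\phi(1/h)/\hat\phi_\Omega(T_K,h)$. The second bound of Lemma \ref{lem:uniform} has a right hand side at most $Cc_0^2$, with $C$ independent of $c_0$. Decreasing $c_0$ if necessary, it is at most $1/2$. Hence
$$s\le2,\qquad|s-1|\le C\Big(\rho+\theta^2+\frac1{\phi_*\sqrt{np}}\Big).$$
From now on $c_0$ is fixed and is absorbed in the constants. By the first bound of Lemma \ref{lem:uniform},
$$E:=m_{\Omega,\Omega}(T_K,h)-L=sh\im\big(\chi_h\circ e^{\ii\Delta/h}\big)-\Delta+R,\qquad\|R\|\le Cw,\qquad w:=\frac h{\phi_*}\sqrt{\frac np}.$$
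Lemma \ref{lem:bias} and \eqref{eq:chi} then give
\begin{equation}\label{eq:E}
\|E\|\le C\Big(\nu\rho+\theta^2+\frac1{\phi_*\sqrt{np}}\Big)\lambda_*+Chb+Cw.
\end{equation}
We have $h\vartheta/\eps^2=w\sqrt{\ell/c_0}$, so $\lambda_*\le C(hb+w\sqrt\ell)$. We bound the three products in \eqref{eq:E} in turn. First,
$$\nu\rho\lambda_*\le C\big(hb+\nu\rho\sqrt\ell\,w\big).$$
Next, using $\nu b/n\le1$ and \eqref{eq:small},
$$\theta^2\lambda_*=\frac{h\theta^3}{\eps^2}\le\frac{Ch}{\eps^2}\Big(\frac{\nu b}n+\vartheta^3\Big)\le C\big(hb+\vartheta^2\sqrt\ell\,w\big)\le C(hb+w).$$
Finally $\lambda_*\le h/\eps^2\le hn$, so that $\lambda_*/(\phi_*\sqrt{np})\le w$. Therefore
$$\|E\|\le C\big(hb+(1+\nu\rho\sqrt\ell)\,w\big).$$
Since $L$ has rank at most $r$, the Eckart--Young theorem gives $\|\hat L-(L+E)\|\le\|E\|$, whence $\|\hat L-L\|\le2\|E\|$. The matrix $\hat L-L$ has rank at most $2r$, which gives the Frobenius bound.
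\end{proof}

\subsection{Proofs of Theorem \ref{th:upper} and Proposition \ref{prop:random}}
\begin{proof}[Proof of Theorem \ref{th:upper}]
Put $x=\rho^2np$ and $Q=np/\nu^2$. We have $e^{-\sigma^2/(2h^2)}=\phi_*$, so A3 holds. Since $x\le Q$ and $Q\ge C_1\ell^2\ge e$,
$$Q\phi_*^2\ge(2Q)^{-1/4}Q\ge\tfrac12C_1^{3/4}\ell^{3/2}.$$
Thus A4 holds for $C_1$ large enough. In \eqref{eq:general} we use
$$\frac{\nu\rho\sqrt\ell}{\phi_*}\sqrt{\frac np}=\sqrt{c_0}\,\vartheta\,\rho n\le\rho n,\qquad
\frac1{\phi_*}\sqrt{\frac np}\le C(1+\sqrt x)\sqrt{\frac np}=C\Big(\sqrt{\frac np}+\rho n\Big).$$
This gives $\|\hat L-L\|\le Ch(\sqrt{n/p}+\rho n)\le C\rate_1$, because $h\le2\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
The bound is \eqref{eq:general}. If $S_{ij}$ is symmetric, then $\E\sin(S_{ij}/\sigma)=0$. In the second case, $M$ integrations by parts give $|\E\sin(S_{ij}/\sigma)|\le\PP(S_{ij}\ne0)(\sigma/A)^M$.
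\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}
\begin{proof}
By scaling we take $\sigma=1$. For $k\in\{1,r\}$ we show that the Frobenius error is at least $c\sqrt k\,\rate_k$, with probability at least $1/6$, at some element of $\mathcal C$ for which $L$ has rank $k$. The case $k=r$ is the second claim. The case $k=1$ gives the first, because the best rank one approximation $\tilde L_1$ of $\tilde L$ satisfies $\|\tilde L_1-L\|_F\le2\sqrt2\,\|\tilde L-L\|$ when $L$ has rank one.

\emph{The family of matrices.} Let $I_1,\dots,I_k$ be disjoint subsets of $\{1,\dots,n\}$ of size $m=\lfloor n/k\rfloor\ge n/(2k)$. Let $W$ be the $n\times k$ matrix whose columns are their indicators. For $0<\delta\le1/12$ and $\Xi\in\{0,1\}^{n\times k}$, put
$$L=AW^\top,\qquad A=aW+\delta\Xi,\qquad a=10\delta k.$$
As $\|\Xi\|\le\sqrt{nk}\le k\sqrt{2m}$, the singular values of $A$ lie between $0.85\,a\sqrt m$ and $1.15\,a\sqrt m$. The rows of $A$ have norm at most $1.1a$. The diagonal entries of the projection onto the range of $A$ are therefore at most $2/m\le4k/n$, and those of the projection onto the range of $W$ are at most $1/m$. Moreover $\|L\|\le1.15\,am\le12\delta n\le\Lambda$. Hence $L$ satisfies A1.

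\emph{Reduction to testing.} Fix $\mathcal I\subset\{1,\dots,n\}\times\{1,\dots,k\}$. Let the $\Xi_{il}$, $(i,l)\in\mathcal I$, be independent fair bits, the other entries of $\Xi$ being zero. In both constructions below, the data in the different blocks $\{i\}\times I_l$ are independent, and the law of a block depends only on $\Xi_{il}$. The two possible laws have Kullback--Leibler divergence at most $1/5$, hence total variation distance at most $1/3$. Any estimator of a bit is then wrong with probability at least $1/3$.

Given $\tilde L$, estimate $\Xi_{il}$ by comparing the average of $\tilde L$ over $\{i\}\times I_l$ with $aW_{il}+\delta/2$. The number $H$ of wrong bits satisfies $H\le|\mathcal I|$ and $\E H\ge|\mathcal I|/3$, so $\PP(H\ge|\mathcal I|/6)\ge1/5$. Each wrong bit contributes at least $m\delta^2/4$ to $\|\tilde L-L\|_F^2$. Therefore
\begin{equation}\label{eq:assouad}
\PP\big(\|\tilde L-L\|_F^2\ge m\delta^2|\mathcal I|/24\big)\ge1/5.
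\end{equation}

\emph{The first term.} Take $S=0$, all the $nk$ pairs in $\mathcal I$, and $\delta=1/(12\sqrt{mp})$. This is allowed since $mp\ge1$. The divergence is $mp\delta^2/2\le1/5$, and \eqref{eq:assouad} gives an error of at least $c\sqrt{kn/p}$. If $\rho^2np\le1$, this is at least $c\sqrt k\,\rate_k/2$ and the proof is complete.

\emph{The second term.} Suppose that $\rho^2np>1$, so that $\rho n\ge\sqrt n$. Take
$$\mathcal I=\{(i,l):i\in I_l\},\qquad M=\lceil3\log(e+k\rho^2np)\rceil,\qquad\delta=\frac{\rho k}{24\sqrt M},$$
and let $P_0,P_1$ be given by Lemma \ref{lem:two}. Given $\Xi$, draw the $S_{ij}$ with $i,j\in I_l$, $l\le k$, independently and in such a way that $\delta\Xi_{il}+S_{ij}$ has law $P_{\Xi_{il}}$. The other entries of $S$ are zero. By Lemma \ref{lem:two}, the divergence for one block is at most
$$110\,mp\,\delta^2Me^{-M/3}\le\frac{110}{576}\cdot\frac{k\rho^2np}{e+k\rho^2np}\le\frac15.$$
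Since $|\mathcal I|=km$, the error in \eqref{eq:assouad} is at least $c\sqrt k\,\rho n/\sqrt M$.

It remains to check the sparsity of $S$. Given $\Xi$, the number of its nonzero entries in a row or in a column is a sum of independent Bernoulli variables, with mean at most $2\delta\sqrt M\,m\le\rho n/12$. By Chernoff's inequality it exceeds $\rho n$ with probability at most $2^{-\rho n}$. Thus
$$\PP\big((L,S)\notin\mathcal C\big)\le2n\,2^{-\sqrt n}\le1/30.$$
So there is an element of $\mathcal C$ at which the event in \eqref{eq:assouad} has probability at least $1/5-1/30=1/6$. The larger of the two terms is at least $c\sqrt k\,\rate_k$.
\end{proof}

\appendix
\section{Appendix}
We use two published inequalities.

The first is the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $Z_j$ be independent centered $d_1\times d_2$ matrices with $\|Z_j\|\le J$, and let $w$ bound both $\|\sum\E Z_jZ_j^\top\|$ and $\|\sum\E Z_j^\top Z_j\|$. Then
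\begin{equation}\label{eq:bernstein}
\PP\Big(\Big\|\sum_jZ_j\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2}{2w+2Jt/3}\Big).
\end{equation}
The second is due to Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. If an $n\times n$ matrix $N$ has independent centered real entries, bounded by $J$ and of variance at most $v$, then
\begin{equation}\label{eq:bvh}
\PP\big(\|N\|\ge C\sqrt{nv}+t\big)\le2n\exp\big(-t^2/(CJ^2)\big).
\end{equation}

\subsection{Proof of Lemma \ref{lem:norm}}
\begin{proof}
By the triangle inequality it suffices to treat $D=AA'^\top$ and $D'=FF'^\top$, with $[A][A']$ and $[F][F']$ in place of $\|D\|_\star$ and $\|D'\|_\star$.

The first two bounds of point 1 are then immediate. For the third, write $L$ as the product of its left singular vectors, its singular values and its right singular vectors, and use $[U],[V]\le1$.

For point 2, let $A\bullet F$ be the matrix whose $i$-th row is the tensor product of the $i$-th rows of $A$ and $F$. Then $D\circ D'=(A\bullet F)(A'\bullet F')^\top$ and $\|A\bullet F\|_{2,\infty}\le\eps^2[A][F]$. For a unit vector $x$,
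$$|(A\bullet F)^\top x|=\|A^\top\mathrm{diag}(x)F\|_F\le\|A\|\,\|F\|_{2,\infty}\le\eps[A][F].$$
Hence $[A\bullet F]\le\eps[A][F]$, which gives the first inequality.

For the second, let $x,y$ be complex unit vectors and let $a_l$, $a_l'$ be the columns of $A$, $A'$. By the Cauchy--Schwarz inequality,
$$|x^*(D\circ N)y|=\Big|\sum_l(x\circ a_l)^*N(y\circ a_l')\Big|\le\|N\|\,\|A\|_{2,\infty}\|A'\|_{2,\infty}\le\eps^2[A][A']\,\|N\|.$$

Point 3 follows from $[AA'^\top X]\le[A]\,\|A'\|\,\|X\|$, from $\|D\|\le\|D\|_\rs$, and from $\|DX\|_{2,\infty}\le\|D\|_\rs\|X\|_{2,\infty}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bias}}
\begin{proof}
The decomposition holds with
$$B_1=(s-1)\Delta+s\big(g\sin(\Delta/g)-\Delta\big),\qquad
B_2=sg\big((\re G-\one)\circ\sin(\Delta/g)+\im G\circ\cos(\Delta/g)\big).$$
We expand the sine in entrywise powers of $\Delta$. Point 2 of Lemma \ref{lem:norm} gives
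$$\|g\sin(\Delta/g)-\Delta\|_\star\le\lambda\sum_{j\ge1}\frac{\theta^{2j}}{(2j+1)!}\le\theta^2\lambda.$$
For $B_2$ we use $\|g\sin(\Delta/g)\|_\infty\le\|\Delta\|_\infty\le\eps^2\lambda$ and $\|\cos(\Delta/g)\|_\infty\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:uniform}}
\begin{proof}
Put
$$N=\pi^{-1}\one_{\Omega'}\circ e^{\ii(S+\xi)/g}-\phi(1/g)\chi_g,$$
which does not depend on $T$. Its real and imaginary parts have independent centered entries, bounded by $2/\pi$ and of variance at most $1/\pi$. By \eqref{eq:bvh} and $n\pi\ge\log n$, the event $\{\|N\|\le C\sqrt{n/\pi}\}$ has probability at least $1-n^{-10}$.

For every $T$ we have the identity
$$\Psi_{\Omega'}(T,g)=\big(\phi(1/g)\chi_g+N\big)\circ e^{\ii\Delta/g}.$$
Expanding the exponential and using point 2 of Lemma \ref{lem:norm}, we get $\|N\circ e^{\ii\Delta/g}\|\le e^\theta\|N\|$. This proves the first bound.

The average of the entries of $N\circ e^{\ii\Delta/g}$ has modulus at most $e^\theta\|N\|/n$. Since $\|\Delta\|_\infty\le\theta g$,
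$$\big|\re\big((\chi_g)_{ij}e^{\ii\Delta_{ij}/g}\big)-1\big|\le2\,\PP(S_{ij}\ne0)+\theta^2/2.$$
We average over $(i,j)$ and use $\phi(1/g)\ge\phi_*$. Taking the maximum with $\phi_*/2$ can only bring the average closer to $\phi(1/g)$, so the second bound follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:spectral}}
\begin{proof}
We write in bold the symmetric dilation of a matrix, for instance $\mathbf L=\left(\begin{smallmatrix}0&L\\L^\top&0\end{smallmatrix}\right)$. Put $\mathbf E=\mathbf B+\mathbf N$ and $\mathbf U=\mathrm{diag}(U,V)$. The columns of $\mathbf U$ are an orthonormal basis of the range of $\mathbf L$, and $[\mathbf U]\le1$. By Lemma \ref{lem:norm},
$$\|\mathbf B\|\le\beta,\qquad\|\mathbf BX\|_{2,\infty}\le\eps\beta[X]\quad\text{for every $X$ with $2n$ rows.}$$
Let $t=\tau/2\ge2\beta+5\eta$.

\emph{Step 1: the powers of $\mathbf E$.} We show that, with probability at least $1-n^{-10}$,
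\begin{equation}\label{eq:powers}
\|\mathbf E\|\le t/2,\qquad[\mathbf E^k\mathbf U]\le t^k\quad\text{for all }k\ge0.
\end{equation}
Let $\mathbf N_i$ be the $i$-th row of $\mathbf N$, and let $\mathbf N^{(i)}$ be $\mathbf N$ with its $i$-th row and column set to zero. Put
$$X_k=\mathbf E^k\mathbf U,\qquad X_k^{(i)}=(\mathbf B+\mathbf N^{(i)})^k\mathbf U.$$
The row $\mathbf N_i$ is independent of $X_k^{(i)}$. We apply \eqref{eq:bernstein} to $N$ and, conditionally on $X_k^{(i)}$, to the row vector $\mathbf N_iX_k^{(i)}$. For $C_2$ large enough, with probability at least $1-n^{-10}$,
$$\|\mathbf N\|\le\eta,\qquad|\mathbf N_iX_k^{(i)}|\le\eta\,\|X_k^{(i)}\|_{2,\infty}\quad\text{for all }i\le2n,\ k\le\log_2n.$$
On this event $\|\mathbf E\|\le\beta+\eta\le t/2$, so $\|X_k\|\le(t/2)^k$. As $\eps\ge n^{-1/2}$, this proves \eqref{eq:powers} for $k\ge\log_2n$.

For smaller $k$ we prove by induction that
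$$\|X_k\|_{2,\infty}\le\eps t^k,\qquad\max_i\|X_k-X_k^{(i)}\|_F\le\eps t^k.$$
This is true for $k=0$. If it is true for $k$, then $[X_k]\le t^k$ and $\|X_k^{(i)}\|_{2,\infty}\le2\eps t^k$. The $i$-th row of $X_{k+1}$ is
$$e_i^\top\mathbf BX_k+\mathbf N_iX_k^{(i)}+\mathbf N_i(X_k-X_k^{(i)}),$$
and its norm is at most $(\beta+2\eta+\eta)\eps t^k\le\eps t^{k+1}$. Since $\mathbf N$ has zero diagonal,
$$X_{k+1}-X_{k+1}^{(i)}=\mathbf E(X_k-X_k^{(i)})+e_i\mathbf N_iX_k^{(i)}+\mathbf N_i^\top e_i^\top X_k^{(i)}.$$
The Frobenius norm of this matrix is at most $(\beta+\eta+2\eta+2\eta)\eps t^k\le\eps t^{k+1}$. This completes the induction.

\emph{Step 2: the retained eigenvectors.} Assume \eqref{eq:powers}. Let $\hat D$ be the diagonal matrix of the eigenvalues of $\mathbf L+\mathbf E$ of modulus greater than $\tau$. Let $\hat U$ contain corresponding orthonormal eigenvectors, and put $P=\hat U\hat U^\top$. The dilation of $\mathcal T_\tau(L+B+N)$ is $(\mathbf L+\mathbf E)P$.

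The matrix $\hat U-\mathbf E\hat U\hat D^{-1}=\mathbf L\hat U\hat D^{-1}$ has its columns in the range of $\mathbf U$. It therefore equals $\mathbf UH$, with $\|H\|\le3/2$. Iterating this identity gives
$$\hat U=\sum_{k\ge0}\mathbf E^k\mathbf UH\hat D^{-k}.$$
By \eqref{eq:powers} and $\|\hat D^{-1}\|\le1/\tau$,
\begin{equation}\label{eq:Uhat}
[\hat U]\le3,\qquad[\mathbf E\hat U]\le\tfrac32\tau.
\end{equation}

\emph{Step 3: factorization of the error.} Let $F=\mathbf L(I-P)$. Then
$$F=\mathbf U\mathbf U^\top F,\qquad\|F\|\le\|(\mathbf L+\mathbf E)(I-P)\|+\|\mathbf E\|\le\tfrac32\tau.$$
Because $P$ commutes with $\mathbf L+\mathbf E$, we have $F^\top=F-\mathbf EP+P\mathbf E$. Hence
$$F^\top\mathbf U=\mathbf U(\mathbf U^\top F\mathbf U)-\mathbf E\hat U(\hat U^\top\mathbf U)+\hat U(\hat U^\top\mathbf E\mathbf U),$$
and \eqref{eq:Uhat} gives $[F^\top\mathbf U]\le\frac92\tau$. Finally,
$$(\mathbf L+\mathbf E)P-\mathbf L=\mathbf EP-F=(\mathbf E\hat U)\hat U^\top-\mathbf U(F^\top\mathbf U)^\top.$$
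The upper right block of this matrix is $\mathcal T_\tau(L+B+N)-L$. Deleting rows does not increase $[\,\cdot\,]$, so the norm $\|\cdot\|_\star$ of this block is at most $\frac32\tau\cdot3+\frac92\tau=9\tau$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:two}}
\begin{proof}
Put $a=\sqrt M/2$, so that $\delta\le a/2$. For a polynomial $f$ of degree at most $M$, Bernstein's inequality states that
$$|f'(x)|\le M(a^2-x^2)^{-1/2}\sup_{[-a,a]}|f|,\qquad|x|<a.$$
It follows that $|f(\delta)-f(0)|\le3\delta\sqrt M\sup_{[-a,a]}|f|$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\kappa$ on $[-a,a]$, of total variation at most $3\delta\sqrt M$, such that $\int f\,d\kappa=f(\delta)-f(0)$ for all these polynomials.

Taking $f=1$ shows that $\kappa^+$ and $\kappa^-$ have the same mass $w\le\frac32\delta\sqrt M\le1$. Writing $\mathrm D_x$ for the Dirac mass at $x$, we set
$$P_0=\frac{\mathrm D_0+\kappa^+}{1+w},\qquad P_1=\frac{\mathrm D_\delta+\kappa^-}{1+w}.$$
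The claims on the atoms hold. The moments $m_j$ of $P_1-P_0$ vanish for $j\le M$. For $j>M$ they satisfy
$$|m_j|\le\delta^j+3\delta\sqrt M\,a^j\le5\delta\sqrt M\,a^j.$$
We have $P_0*\gamma\ge\gamma/2$ and $\int\gamma(z-x)\gamma(z-y)/\gamma(z)\,dz=e^{xy}$. The integral in the statement is therefore at most
$$2\sum_{j>M}\frac{m_j^2}{j!}\le50\,\delta^2M\sum_{j>M}\frac{(M/4)^j}{j!}\le50\,\delta^2M\sum_{j>M}\Big(\frac e4\Big)^j\le110\,\delta^2Me^{-M/3}.\qedhere$$
\end{proof}

\end{document}
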